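\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\D}{\mathscr{D}}
\newcommand*{\Dom}{\mathfrak{D}}
\DeclareMathOperator{\Ran}{Ran}

\title[Weil's quadratic form via the Pythagorean theorem]
      {Real zeros for Weil's quadratic form \\ via the Pythagorean theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 46E22, 47B25}
\keywords{Weil quadratic form; real zeros; self-adjoint extensions; screw function}

\begin{document}

\begin{abstract}
Suzuki (2026) attached a family of entire functions to the Weil quadratic
form on a finite interval. He proved that their zeros are real and simple,
and are the eigenvalues of self-adjoint realizations of $i\,d/dx$.
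We give a short proof of this theorem in full generality.
Computing the norm of one linear functional in two ways yields a lower bound
that excludes non-real zeros and multiple zeros at the same time,
without using self-adjointness.
We also give short proofs of the other three theorems of that paper,
on the Friedrichs extension and on the lowest eigenvalue.
No information about the zeros of the zeta function is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}

Let $\Lambda$ be the von Mangoldt function and $C_0$ Euler's constant.
The arithmetic side of Weil's explicit formula is the functional
\begin{equation}\label{eq_W}
\begin{aligned}
W(f)&:=\int_{-\infty}^{\infty}2\cosh(x/2)f(x)\,dx
-\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\bigl(f(\log n)+f(-\log n)\bigr)\\
&\quad-(\log4\pi+C_0)f(0)
-\int_0^\infty\bigl(f(x)+f(-x)-2e^{-x/2}f(0)\bigr)\rho(x)\,dx,
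\end{aligned}
\end{equation}
where $\rho(x):=e^{x/2}/(e^x-e^{-x})$. We write
\[
\widetilde v(x):=\overline{v(-x)},\qquad
\widehat v(z):=\int_{-\infty}^\infty v(x)e^{izx}\,dx,\qquad
Q_W(u,v):=W(u*\widetilde v),
\]
and $Q_W(v):=Q_W(v,v)$. Functions on an interval are extended by zero.

By Weil's criterion \cite{We52}, the Riemann Hypothesis amounts to the
nonnegativity of $Q_W$ on $C_c^\infty(\R)$.
Yoshida \cite{Yo92} and Bombieri \cite{Bo01} studied $Q_W$ on functions
supported in a fixed interval.
Connes and Consani \cite{CC23} showed that its restriction $Q_W^{\,a}$ to
$L^2(-a,a)$, with domain the set where it is finite, is closed and bounded below.
Connes, Consani, and Moscovici \cite{CCM25} showed that the associated
self-adjoint operator $A_a$ has discrete spectrum.
We reprove these facts in Section~\ref{sec_pre}, and denote the lowest
eigenvalue of $A_a$ by $\lambda_a$.

If $\lambda_a$ is simple and has an even eigenfunction, then the Fourier
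transform of that eigenfunction has only real zeros \cite{CvS25, CCM25}.
Suzuki \cite{Su26a} constructed different entire functions, whose zeros are real
with no such hypothesis. They are the basis of his later work
\cite{Su26b, Su26c}. Our purpose is to simplify the proof of his theorem.

\subsection{Main Results}

Fix $a>0$ and $\lambda<\lambda_a$, and put $T_a:=A_a-\lambda I$.
Let $\mathcal H(T_a)$ be the completion of $C_c^\infty(-a,a)$ for the inner product
\[
\langle u,v\rangle_{T_a}:=Q_W(u,v)-\lambda\langle u,v\rangle_{L^2}.
\]
It is contained in $L^2(-a,a)$, because $Q_W^{\,a}$ is closed.
Let $\D_a$ be the operator $i\,d/dx$ in $\mathcal H(T_a)$ with domain
$C_c^\infty(-a,a)$, and let $\overline{\D}_a$ be its closure.
We shall see in Section~\ref{sec_range} that $\D_a$ is symmetric and that
$\ker(\D_a^*\mp i)$ are one-dimensional.
Choose any $v_\pm$ with
\[
\D_a^*v_\pm=\pm iv_\pm,\qquad \|v_+\|_{T_a}=\|v_-\|_{T_a}\ne0 .
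\]
In von Neumann's parametrization \cite[Theorem X.2 and its Corollary]{RS75},
the self-adjoint extensions of $\D_a$ are the restrictions
$\overline{\D}_{a,\theta}$ of $\D_a^*$ to
\begin{equation}\label{eq_ext}
\Dom(\overline{\D}_a)+\C w_\theta,\qquad
w_\theta:=v_++e^{i\theta}v_-,\qquad \theta\in[0,2\pi).
\end{equation}
The following is \cite[Theorem 1.5]{Su26a}, with the inequality
\eqref{eq_bound} added.

\begin{theorem}\label{thm_main}
For all $a>0$, $\lambda<\lambda_a$, and $\theta\in[0,2\pi)$, the function
\[
W(a,\theta;z):=(z-i)\,\widehat{v_+}(z)+e^{i\theta}(z+i)\,\widehat{v_-}(z)
\]
is entire. Its zeros are real and simple, and they are exactly the eigenvalues
of $\overline{\D}_{a,\theta}$. Moreover,
\begin{equation}\label{eq_bound}
|W(a,\theta;z)|\ \ge\ \frac{2\,|\Im z|}{1+|z|}\,|\widehat u(z)|
\end{equation}
for every $z\in\C$ and every $u\in\mathcal H(T_a)$ with
$\|u\|_{T_a}=\|v_+\|_{T_a}$.
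\end{theorem}

The proof in \cite[Section 6]{Su26a} takes the symmetry of $\D_a$ from a
description of $A_a$ by the screw function.
It finds all eigenvectors of $\D_a^*$ by solving an equation in distributions,
and identifies them by means of a core theorem.
It then describes the domain \eqref{eq_ext} by a boundary form,
deduces reality from self-adjointness, and proves simplicity by a further argument.
The same scheme is followed in \cite[Section 3]{Su26b}.
The argument for simplicity is shortened in \cite[Section 2.1]{Su26c},
where the preceding steps are quoted.

Here reality and simplicity are both read off from \eqref{eq_bound},
since a function bounded below locally by a multiple of $|\Im z|$ can have neither
a non-real zero nor a double zero.
The inequality comes from one integration and the Pythagorean theorem.
We need no screw function, core theorem, distribution equation, or boundary form.
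The operator $\overline{\D}_{a,\theta}$ enters only in the last paragraph of the
proof, where its eigenvalues are identified.

The idea of decomposing a reproducing kernel in two ways is borrowed from
the classical proof of the Christoffel--Darboux formula on the unit circle
\cite[Section 2.2]{Si05}.
The resulting identity \eqref{eq_CD} is the diagonal case of de Branges' kernel formula
\cite[Theorems 19 and 23]{dB68}; see \cite{ST13} for its place in Krein's
theory of entire operators.
For the Weil form with $\lambda=0$, that formula is obtained in
\cite[Section 7.9]{Su26a} and \cite[Section 2.2]{Su26b} by determining the form domain,
checking de Branges' axioms, and applying his theorem.
None of these results is used below.

\medskip

The other three theorems of \cite{Su26a} also have short proofs,
which are independent of Theorem~\ref{thm_main}.
Let $\psi$ be the digamma function and $c_0:=\log\pi-\psi(1/4)$.
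Throughout, $b$ runs over the numbers $2k+1/2$, $k=0,1,2,\dots$.
With its Hurwitz--Lerch series written out, the screw function of
\cite{Su23} and \cite[(1.3)]{Su26a} is
\begin{equation}\label{eq_g}
g(t)=8-8\cosh\frac t2+\sum_{n\le e^{|t|}}\frac{\Lambda(n)}{\sqrt n}(|t|-\log n)
+\frac{c_0}{2}|t|-\sum_b\frac{1-e^{-b|t|}}{b^2}.
\end{equation}
Let $G_a$ be convolution with $g$, compressed to the functions of mean zero in
$L^2(-a,a)$. Let $D$ be $i\,d/dx$ in $L^2(-a,a)$ with domain $H_0^1(-a,a)$.
As $g$ is locally absolutely continuous, $B_a:=D^*G_aD$ is defined on all of
$H_0^1(-a,a)$.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{Su26a}}]\label{thm_F}
For every $a>0$, the space $C_c^\infty(-a,a)$ is a core for $Q_W^{\,a}$,
and the Friedrichs extension of $B_a$ is $A_a$.
\end{theorem}

We obtain the core by dilating and mollifying, as is usual on star-shaped domains.
This replaces the trigonometric core of \cite{CC23} and the cutoff estimates of
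\cite{Su26a}.

\begin{theorem}[{\cite[Theorem 1.3]{Su26a}}]\label{thm_C}
The function $a\mapsto\lambda_a$ is continuous on $(0,\infty)$.
\end{theorem}

Since the spaces $L^2(-a,a)$ are nested, our proof needs no rescaling of the
prime terms.

\begin{theorem}[{\cite[Theorem 1.4]{Su26a}}]\label{thm_S}
There is a constant $\mu_1>0$ such that
\[
\lambda_a=\log\frac1a+\mu_1-\log2\pi-C_0+O(a)\qquad(a\to0+).
\]
For all small $a>0$, the eigenvalue $\lambda_a$ is positive and simple,
and its eigenfunction is even.
\end{theorem}

In \cite{Su26a} the term $-C_0$ is written as $\psi(2)-1$.
Our proof uses the Perron--Frobenius comparison of $v$ with $|v|$.
This is applied to a limiting form in \cite[Section 5]{Su26a},
and to the logarithmic Laplacian in \cite{CW19}.
Applying it to $Q_W^{\,a}$ itself removes the need for semigroups and
perturbation theory.

\medskip

Section~\ref{sec_pre} establishes the basic properties of $Q_W^{\,a}$.
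Theorem~\ref{thm_main} is proved in Section~\ref{sec_main},
which uses only the definitions above and can be read first.
Sections~\ref{sec_F}--\ref{sec_S} treat the other three theorems in turn.
The standard facts on closed forms that we use are in \cite[Chapter 10]{Sch12}.

\section{Preliminaries}\label{sec_pre}

\subsection{The form in terms of differences}

Since $\rho(x)=\sum_be^{-bx}$, we have
\begin{equation}\label{eq_c0}
2\int_0^\infty(1-e^{-x/2})\rho(x)\,dx=\psi(1/2)-\psi(1/4)=c_0-\log4\pi-C_0 .
\end{equation}
The second line of \eqref{eq_W} is therefore equal to
\begin{equation}\label{eq_arch}
-c_0f(0)+\int_0^\infty\bigl(2f(0)-f(x)-f(-x)\bigr)\rho(x)\,dx .
\end{equation}
Let $v\in L^2(-a,a)$ and $f=v*\widetilde v$.
Then $f$ is continuous and supported in $[-2a,2a]$, and $|f|\le f(0)=\|v\|_{L^2}^2$.
As in \cite[Lemma 2.1]{Su26c}, we use the identity
\[
2f(0)-f(x)-f(-x)=\|v-v(\cdot-x)\|_{L^2}^2=:\Delta_v(x).
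\]
It shows that $Q_W(v)\in(-\infty,+\infty]$ is well defined, and that on
$L^2(-a,a)$ it is the sum of a bounded Hermitian form and
\[
\mathcal E(v):=\int_0^\infty\Delta_v(x)\rho(x)\,dx
=\frac1{2\pi}\int_{-\infty}^\infty m(t)|\widehat v(t)|^2\,dt .
\]
Here, by the theorems of Plancherel and Tonelli,
\[
m(t)=2\int_0^\infty(1-\cos tx)\rho(x)\,dx
=\sum_b\frac{2t^2}{b(b^2+t^2)}
=\Re\,\psi\Bigl(\frac14+\frac{it}2\Bigr)-\psi\Bigl(\frac14\Bigr).
\]
The last expression shows that our form and its domain are those of
\cite{CC23, Su26a}.
The series shows that $m(t)$ increases to infinity with $|t|$, and that
\begin{equation}\label{eq_m}
0\le m(t)\ll t^2,\qquad m(st)\le s^2m(t)\quad(s\ge1).
\end{equation}
Thus $Q_W^{\,a}$ is bounded below, and is finite and continuous on $H_0^1(-a,a)$.
By Fatou's lemma it is lower semicontinuous on $L^2(-a,a)$, that is, closed.

\subsection{Compactness}

The next lemma is standard; compare \cite[Theorem 3.6]{CCM25}.
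It implies that $A_a$ has discrete spectrum, so that $\lambda_a$ is the minimum
of $Q_W$ on the unit sphere of $L^2(-a,a)$.
It is not needed for Theorem~\ref{thm_main}.

\begin{lemma}\label{lem_cpt}
A sequence of unit vectors $v_n\in L^2(-a,a)$ with $\sup_nQ_W(v_n)<\infty$
has a subsequence that converges in $L^2$.
\end{lemma}

\begin{proof}
Pass to a weakly convergent subsequence.
Then $\widehat{v_n}$ converges pointwise and boundedly on $\R$,
hence in $L^2(-R,R)$ for each $R>0$.
Also
\[
\int_{|t|>R}|\widehat{v_n}(t)|^2\,dt\le2\pi\,\mathcal E(v_n)/m(R),
\]
which tends to $0$ as $R\to\infty$, uniformly in $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_main}

In this section $\mathcal H=\mathcal H(T_a)$ and $\D=\D_a$,
and norms and orthogonality refer to $\mathcal H$.
A test function means an element of $C_c^\infty(-a,a)$.

\subsection{The range of $\D-z$}\label{sec_range}

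The inner product of two test functions $u,v$ is
$W(u*\widetilde v)-\lambda(u*\widetilde v)(0)$,
so it depends only on $u*\widetilde v$.
Since $(iu')*\widetilde v=u*\widetilde{(iv')}$, the operator $\D$ is symmetric.
Hence
\begin{equation}\label{eq_iso}
\|(\D+i)u\|^2=\|\D u\|^2+\|u\|^2=\|(\D-i)u\|^2 .
\end{equation}

Every $f\in\mathcal H$ lies in $L^2(-a,a)$ and satisfies
$(\lambda_a-\lambda)\|f\|_{L^2}^2\le\|f\|^2$.
So $\widehat f$ is entire, and for each $z\in\C$,
\[
\ell_z(f):=\widehat f(z)
\]
is a nonzero bounded functional on $\mathcal H$.
For a test function $u$, integration by parts gives
\begin{equation}\label{eq_parts}
\ell_z(\D u)=z\,\ell_z(u).
\end{equation}

\begin{lemma}\label{lem_range}
For every $z\in\C$, the range of $\D-z$ is a dense subspace of $\ker\ell_z$.
\end{lemma}

\begin{proof}
The range lies in $\ker\ell_z$ by \eqref{eq_parts}.
If $f$ is a test function with $\ell_z(f)=0$, then
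\[
u(x):=-i\int_{-a}^xf(y)e^{iz(y-x)}\,dy
\]
is a test function, and $(\D-z)u=f$.
It remains to see that such $f$ are dense in $\ker\ell_z$.
Fix a test function $\varphi$ with $\ell_z(\varphi)=1$.
If test functions $f_n$ tend to $h\in\ker\ell_z$,
then so do the test functions $f_n-\ell_z(f_n)\varphi\in\ker\ell_z$.
\end{proof}

In particular, $\ker(\D^*\mp i)=\Ran(\D\pm i)^\perp$ is one-dimensional.
Thus the vectors $v_\pm$ exist, $W(a,\theta;z)$ is entire, and
\begin{equation}\label{eq_perp}
\Ran(\D\pm i)\ \text{ is dense in }\ v_\pm^\perp .
\end{equation}
After multiplying both vectors by the same positive constant,
we may assume that $\|v_\pm\|=1$.

\subsection{Reality and simplicity of the zeros}

Fix $z\in\C$.
By \eqref{eq_perp}, \eqref{eq_parts}, and \eqref{eq_iso},
the restriction of $\ell_z$ to $v_\pm^\perp$ has squared norm
\[
\sup_u\frac{|\ell_z((\D\pm i)u)|^2}{\|(\D\pm i)u\|^2}=|z\pm i|^2N,
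\qquad
N:=\sup_u\frac{|\widehat u(z)|^2}{\|\D u\|^2+\|u\|^2}\le\|\ell_z\|^2,
\]
where $u$ runs over the nonzero test functions.
The number $N$ is the same for both signs.
The Pythagorean theorem for the two decompositions
$\mathcal H=\C v_\pm\oplus v_\pm^\perp$ gives
\[
\|\ell_z\|^2=|\widehat{v_-}(z)|^2+|z-i|^2N,\qquad
\|\ell_z\|^2=|\widehat{v_+}(z)|^2+|z+i|^2N .
\]
Multiply the first equation by $|z+i|^2$ and the second by $|z-i|^2$, and subtract.
Then $N$ cancels, leaving
\begin{equation}\label{eq_CD}
4\,\Im z\,\|\ell_z\|^2=p^2-q^2,\qquad
p:=|(z+i)\widehat{v_-}(z)|,\quad q:=|(z-i)\widehat{v_+}(z)| .
\end{equation}
Now $|p-q|\le|W(a,\theta;z)|$ and $p+q\le2(1+|z|)\|\ell_z\|$. Therefore
\[
2\,|\Im z|\,\|\ell_z\|\le(1+|z|)\,|W(a,\theta;z)|,
\]
which is \eqref{eq_bound}.

Let $t\in\C$ be a zero of $W(a,\theta;\cdot)$, and choose a unit vector $u$ with
$\widehat u(t)\ne0$.
Taking $z=t$ in \eqref{eq_bound} shows that $t$ is real.
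Taking $z=t+iy$, dividing by $y$, and letting $y\to0+$ shows that
\[
|\partial_zW(a,\theta;t)|\ge\frac{2|\widehat u(t)|}{1+|t|}>0 .
\]
So the zero is simple.

\subsection{The eigenvalues}

Write $S=\overline{\D}_{a,\theta}$, and let $t\in\R$.
Since $S$ is self-adjoint, $t$ is an eigenvalue if and only if $\Ran(S-t)$ is not dense.
By \eqref{eq_ext},
\[
\Ran(S-t)=\Ran(\overline{\D}-t)+\C h,\qquad
h:=(t-S)w_\theta=(t-i)v_++e^{i\theta}(t+i)v_- .
\]
By Lemma~\ref{lem_range}, the closure of the first summand is the hyperplane
$\ker\ell_t$.
Hence the sum fails to be dense if and only if $\ell_t(h)=0$.
But $\ell_t(h)=W(a,\theta;t)$.
As both the eigenvalues and the zeros are real, the two sets coincide.
\hfill$\Box$

\section{Proof of Theorem~\ref{thm_F}}\label{sec_F}

\subsection{Test functions form a core}

The form domain is a Hilbert space with squared norm
$\mathcal E(v)+\|v\|_{L^2}^2$.
Let $V$ be the closure of $C_c^\infty(-a,a)$ in it.
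For $v$ in the form domain and $s>1$, put $v_s(x):=\sqrt s\,v(sx)$.
This function is supported in $[-a/s,a/s]$, and
$\mathcal E(v_s)\le s^2\mathcal E(v)$ by \eqref{eq_m}.
Mollification multiplies $\widehat{v_s}$ by functions that are bounded by $1$ and
tend to $1$ pointwise. So $v_s\in V$ by dominated convergence.
As $s\to1+$, the functions $v_s$ stay bounded in $V$ and tend to $v$ in $L^2$.
A subsequence converges weakly in $V$, and its limit must be $v$. Thus $v\in V$.

\subsection{The form of $B_a$}

We check the relation $-g''=W$ of \cite[Section 3.5]{Su23}.
The series over $b$ in \eqref{eq_g} converges uniformly,
so it may be differentiated termwise as a distribution. We have
\[
|t|''=2\delta_0,\qquad
\bigl(\max(|t|-c,0)\bigr)''=\delta_c+\delta_{-c},\qquad
\Bigl(\frac{1-e^{-b|t|}}{b^2}\Bigr)''=\frac2b\,\delta_0-e^{-b|t|}
\]
for $c>0$. The last distribution sends $f\in C_c^\infty(\R)$ to
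\[
\int_0^\infty\bigl(2f(0)-f(x)-f(-x)\bigr)e^{-bx}\,dx .
\]
By dominated convergence, the sum over $b$ is the integral in \eqref{eq_arch}.
Hence $W(f)=-\int gf''$.
For $v\in C_c^\infty(-a,a)$ and $f=v*\widetilde v$ we have
$-f''=v'*\widetilde{v'}$, so
\[
Q_W(v)=\iint g(x-y)\,v'(y)\overline{v'(x)}\,dx\,dy
=\langle G_aDv,Dv\rangle_{L^2}.
\]
Both sides are continuous in the $H^1$-norm.
Therefore $Q_W(v)=\langle B_av,v\rangle_{L^2}$ on $H_0^1(-a,a)$.
This space contains a core, so the closure of the form of $B_a$ is $Q_W^{\,a}$.
The Friedrichs extension is by definition the operator of this closure, namely $A_a$.
\hfill$\Box$

\section{Proof of Theorem~\ref{thm_C}}\label{sec_C}

The value $Q_W(v)$ does not depend on the interval in which $v$ is considered.
Hence $\lambda_a$ is non-increasing in $a$.

Let $\epsilon>0$. By Theorem~\ref{thm_F}, there is $u\in C_c^\infty(-a,a)$ with
$\|u\|_{L^2}=1$ and $Q_W(u)<\lambda_a+\epsilon$.
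For all $a'<a$ close to $a$, the support of $u$ lies in $(-a',a')$, and so
$\lambda_a\le\lambda_{a'}<\lambda_a+\epsilon$.
This is continuity from the left.

Let $a_n$ decrease to $a$, and choose unit vectors $v_n\in L^2(-a_n,a_n)$ with
$Q_W(v_n)=\lambda_{a_n}\le\lambda_a$.
By Lemma~\ref{lem_cpt} on $(-a_1,a_1)$, a subsequence converges in $L^2$ to a unit
vector $v$. This limit vanishes almost everywhere outside $[-a,a]$.
Lower semicontinuity gives
\[
\lambda_a\le Q_W(v)\le\lim_{n\to\infty}\lambda_{a_n}\le\lambda_a .
\]
This is continuity from the right.
\hfill$\Box$

\section{Proof of Theorem~\ref{thm_S}}\label{sec_S}

Let $2a<\log2$, $v\in L^2(-a,a)$, and $f=v*\widetilde v$.
The sum over $n$ in \eqref{eq_W} then vanishes.
Substitute $f(x)+f(-x)=2\|v\|_{L^2}^2-\Delta_v(x)$, which is zero for $x\ge2a$,
into the first term of \eqref{eq_W} and into \eqref{eq_arch}. This gives
\begin{equation}\label{eq_small}
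Q_W(v)=\int_0^{2a}\Delta_v(x)j(x)\,dx+c(a)\|v\|_{L^2}^2,
\end{equation}
where
\[
j(x):=\rho(x)-2\cosh\frac x2,\qquad
c(a):=2\int_{2a}^\infty\rho(x)\,dx-c_0+8\sinh a .
\]
Note that $j(x)=1/(2x)+O(1)$ as $x\to0+$.

\subsection{Simplicity and parity}

Take $a$ so small that $j>0$ on $(0,2a)$.
(As $j(x)$ has the sign of $1+e^x-e^{3x}$, any $a\le0.14$ will do.)
The form is invariant under complex conjugation and reflection.
So the eigenspace of $\lambda_a$ is spanned by the real vector space $E$ of its
real-valued elements, and $E$ is invariant under reflection.

Let $0\ne v\in E$. By minimality and \eqref{eq_small},
\[
0\ge Q_W(v)-Q_W(|v|)
=\int_{-a}^a\int_{-a}^a\bigl(|v(x)v(y)|-v(x)v(y)\bigr)\,j(|x-y|)\,dx\,dy .
\]
Hence $v(x)v(y)\ge0$ almost everywhere, so $v$ has constant sign and $\int v\ne0$.
Thus the linear functional $v\mapsto\int v$ is injective on $E$, and $\dim E=1$.
Since $v(x)$ and $v(-x)$ have the same integral, they are equal.

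\subsection{The asymptotic formula}

By \eqref{eq_c0} and $2e^{-x/2}\rho(x)=1/\sinh x$,
\[
c(a)=\int_{2a}^\infty\frac{dx}{\sinh x}-\log4\pi-C_0+O(a)
=\log\frac1a-\log4\pi-C_0+O(a).
\]
Let $\|v\|_{L^2}=1$. Then $w(x):=\sqrt a\,v(ax)$ is a unit vector of $L^2(-1,1)$.
Since $\Delta_v\le4$, the integral in \eqref{eq_small} differs by $O(a)$,
uniformly in $v$, from
\[
\int_0^2\Delta_w(x)\frac{dx}{2x}
=\frac14\iint_{|x-y|<2}\frac{|w(x)-w(y)|^2}{|x-y|}\,dx\,dy
=\mathcal L(w)+\log2 .
\]
In the last step we integrated out the variable that lies outside $(-1,1)$, and put
\[
\mathcal L(w):=\frac14\int_{-1}^1\int_{-1}^1\frac{|w(x)-w(y)|^2}{|x-y|}\,dx\,dy
-\frac12\int_{-1}^1|w(y)|^2\log(1-y^2)\,dy .
\]
Taking infima gives the asserted formula, with $\mu_1$ the infimum of $\mathcal L$
on the unit sphere of $L^2(-1,1)$.
In particular, $\lambda_a>0$ for small $a$.
Finally, $|x-y|\le2$ and $-\log(1-y^2)\ge y^2$ on $(-1,1)^2$, so
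\begin{align*}
\mathcal L(w)
&\ge\frac18\int_{-1}^1\int_{-1}^1y^2\bigl(|w(x)-w(y)|^2+|w(y)|^2\bigr)\,dx\,dy\\
&\ge\frac1{16}\int_{-1}^1\int_{-1}^1y^2|w(x)|^2\,dx\,dy=\frac1{24}.
\end{align*}
Hence $\mu_1\ge1/24>0$.
\hfill$\Box$

\end{document}
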